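\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pop}{\mathsf{Pop}}
\DeclareMathOperator{\Mac}{Mac}
\DeclareMathOperator{\MacPop}{MacPop}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}
\title{Pop-Stack-Sorting and the Two Bipartite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant proved that the supremum of the forward orbit sizes of the pop-stack-sorting operator on an irreducible Coxeter group $W$ is the Coxeter number $h$, and that $h$ also bounds the orbit sizes of all compulsive maps. We give a short uniform proof of both results. When $W$ is finite, its longest element has two bipartite reduced words, each made of $h$ blocks of commuting letters. Every iteration removes one block from a Bruhat upper bound, so after $h-1$ iterations we are below the first block of each word. These two blocks are disjoint, so we have reached the identity. Deleting the last block of either word gives an element whose orbit has size $h$. The proof does not use Ungar's theorem, the classification of finite Coxeter groups, or the parity of $h$.
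\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

\subsection{Sorting Operators}
A basic question about a sorting procedure is how many times it must be repeated in the worst case. For a map $f$ from a set to itself, this is a question about the sizes of the \dfn{forward orbits} $O_f(x)=\{f^t(x):t\geq 0\}$. The \dfn{pop-stack-sorting map} on $S_n$ reverses each maximal descending run of a permutation, and Ungar \cite{Ungar} showed that its largest forward orbits have $n$ elements. Defant \cite{Defant} extended the map and the theorem to Coxeter groups.

Let $(W,S)$ be a Coxeter system with identity $e$. Write $D_R(w)$ for the right descent set of $w$, write $\leq_R$ for the right weak order, and write $\leq$ for the Bruhat order.

\begin{definition}[\cite{Defant}]
The \dfn{Coxeter pop-stack-sorting operator} $\Pop:W\to W$ sends $w$ to the meet of $\{w\}\cup\{ws:s\in D_R(w)\}$ in the right weak order. A map $f:W\to W$ is \dfn{compulsive} if $f(w)\leq_R\Pop(w)$ for all $w\in W$.
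\end{definition}

For finite $W$, the \dfn{Coxeter number} $h$ is the order of the product of all elements of $S$; it does not depend on how the factors are arranged. For infinite $W$, put $h=\infty$. Our purpose is to give a simple proof of the next two theorems. In both, $S$ is allowed to be infinite.

\begin{theorem}[{\cite[Theorem~1.3]{Defant}}]\label{ThmPop}
Every irreducible Coxeter group $W$ satisfies \[\sup_{w\in W}|O_{\Pop}(w)|=h.\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.5]{Defant}}]\label{ThmCompulsive}
Every compulsive map $f$ on an irreducible Coxeter group $W$ satisfies \[\sup_{w\in W}|O_f(w)|\leq h.\]
\end{theorem}

Suppose $W$ is finite and irreducible with $|S|\geq 2$. Split $S$ into two nonempty sets $X$ and $Y$, each consisting of pairwise commuting generators, and let $c_X$ and $c_Y$ be their products. Define
\begin{equation}\label{EqWords}
x_k=\underbrace{c_Xc_Yc_X\cdots}_{k\text{ factors}}\qquad\text{and}\qquad y_k=\underbrace{c_Yc_Xc_Y\cdots}_{k\text{ factors}}.
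\end{equation}
It is classical that $x_h$ and $y_h$ both equal the longest element $w_0$. We will deduce the upper bounds from the following sharper statement, which controls every iterate.

\begin{theorem}\label{ThmBruhat}
In this setting, if $f:W\to W$ is compulsive, then \[f^t(w)\leq x_{h-t}\quad\text{and}\quad f^t(w)\leq y_{h-t}\] for all $w\in W$ and $0\leq t\leq h$.
\end{theorem}

Either inequality alone shows that $h$ iterations reach $e$. Together they save one iteration, because $e$ is the only element below both $x_1=c_X$ and $y_1=c_Y$. The matching lower bound comes from the orbit $x_{h-1}\mapsto x_{h-2}\mapsto\cdots\mapsto x_0$ of $\Pop$.

\subsection{Earlier Work}
Albert and Vatter \cite{AlbertVatter} reproved Ungar's theorem by projecting permutations to binary words and comparing with a slowest process on those words. Asinowski, Banderier, and Hackl \cite{ABH} refined Ungar's argument to bound the bandwidth of each iterate.

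Defant's proof \cite{Defant} projects to each maximal parabolic quotient and compares with the orbit of the longest element of that quotient. Its main step \cite[Proposition~3.4]{Defant} determines this orbit when $h$ is even, by deleting letters from a bipartite word for $w_0$, and shows that the descents along the orbit commute. Odd $h$ is treated through the classification, Ungar's theorem, and a dihedral computation. The same strategy appears in the recent paper \cite{DefantMac}, where the commutation of descents for odd $h$ is checked type by type.

We take two ideas from \cite{Defant}: the use of a bipartite word, and the Bruhat comparison in Lemma~\ref{LemBlock}, which is a variant of \cite[Lemma~3.5]{Defant} and has essentially the same proof. The new step is to compare directly with prefixes of the \emph{two} bipartite words and to intersect the resulting bounds. This makes the parabolic projections, the determination of their extremal orbits, and the case analysis unnecessary. For $S_n$, the bipartite words are the odd-even transposition sorting networks \cite[Section~5.3.4]{Knuth}.

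We assume only textbook facts about Coxeter groups and the Perron--Frobenius theorem. In particular, we include a proof of the classical identity $x_h=y_h=w_0$.

\subsection{Outline}
Section~\ref{Sec:Prelim} contains classical material. The three theorems are proved in Section~\ref{Sec:Orbits}; a reader who knows Proposition~\ref{PropWords} can begin there. Section~\ref{Sec:Further} applies the argument to the MacNeille completion of the Bruhat order.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Coxeter Groups}
Let $\ell$ be the length function, and let $m(s,t)$ be the order of $st$ for $s,t\in S$. The Coxeter diagram $\Gamma$ has vertex set $S$, with an edge between $s$ and $t$ when $m(s,t)\geq 3$. Irreducibility means that $\Gamma$ is connected. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, and let $w_0(J)$ be its longest element when it is finite. If $Z\subseteq S$ is a finite set of pairwise commuting generators, we write $c_Z$ for their product, so $c_Z=w_0(Z)$. We use the following standard facts.

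\begin{enumerate}[(F1)]
\item We have $v\leq w$ if and only if some (equivalently, every) reduced word for $w$ has a subword that is a reduced word for $v$. In particular, $v\leq_R w$ implies $v\leq w$. If $W$ is finite, then $w_0$ is the Bruhat maximum and is the only element with right descent set $S$ \cite[Sections~2.2 and~2.3]{BB}.

\item If $J=D_R(w)$, then $W_J$ is finite and $\Pop(w)=ww_0(J)$. This is the shortest element of the coset $wW_J$, so $\Pop(w)\leq_R v$ for every $v\in wW_J$ \cite[Lemmas~3.2.3 and~3.2.4, Proposition~2.4.4]{BB}.

\item A word over $S$ that has no two equal adjacent letters and admits no braid move (commutations included) is reduced, and it is the only reduced word for its product \cite[Theorem~3.3.1]{BB}.

\item Let $S$ be finite. Put $a_{ss}=0$, and put $a_{st}=2\cos(\pi/m(s,t))$ for $s\neq t$. Then $W$ acts on the real vector space $V$ with basis $\{\alpha_s:s\in S\}$ by
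\[s\alpha_s=-\alpha_s,\qquad s\alpha_t=\alpha_t+a_{st}\alpha_s\quad(t\neq s).\]
The coordinates of $w\alpha_s$ are all nonpositive if $s\in D_R(w)$ and all nonnegative otherwise. If $W$ is finite, then the bilinear form given by $B(\alpha_s,\alpha_s)=2$ and $B(\alpha_s,\alpha_t)=-a_{st}$ for $s\neq t$ is positive definite \cite[Sections~5.3, 5.4, and~6.4]{Humphreys}.
\end{enumerate}

\begin{lemma}\label{LemDiagram}
If $W$ is finite, then $\Gamma$ has no cycle and no vertex of degree at least $4$.
\end{lemma}

\begin{proof}
We have $a_{st}\geq 0$ always, and $a_{st}\geq 1$ on edges. If $v$ is the sum of the $\alpha_s$ over a cycle of length $k$, then $B(v,v)\leq 2k-2k=0$. If $s$ has distinct neighbors $t_1,\ldots,t_4$ and $v=2\alpha_s+\alpha_{t_1}+\cdots+\alpha_{t_4}$, then $B(v,v)\leq 16-16=0$. Both contradict (F4).
\end{proof}

\subsection{The Bipartite Words}\label{Subsec:Words}
Assume in this subsection that $W$ is finite and irreducible with $|S|\geq 2$. By Lemma~\ref{LemDiagram}, $\Gamma$ is a tree, so it has a bipartition $S=X\sqcup Y$ with both parts nonempty. Define $x_k$ and $y_k$ by \eqref{EqWords}, with $x_0=y_0=e$. Let $Z_k=X$ for odd $k$ and $Z_k=Y$ for even $k$, so that $x_k=x_{k-1}c_{Z_k}$. We call a product in \eqref{EqWords} \dfn{reduced} if its length is the sum of the lengths of its factors.

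The next proposition goes back to Steinberg \cite{Steinberg}; see also \cite[Chapter~V, \S6, Exercise~2]{Bourbaki}. The proof below combines the usual eigenvector construction of the Coxeter plane with M\"uhlherr's notion of an admissible partition \cite{Muhlherr} (compare \cite[Lemma~14]{Castella}).

\begin{proposition}\label{PropWords}
The products $x_h$ and $y_h$ are reduced and equal to $w_0$. Moreover, $D_R(x_k)=Z_k$ for $1\leq k\leq h-1$.
\end{proposition}

\begin{proof}
Let $G=\langle c_X,c_Y\rangle$. We first show that
\begin{equation}\label{EqDescents}
D_R(g)\in\{\emptyset,X,Y,S\}\quad\text{for all }g\in G.
\end{equation}
Since $\Gamma$ is connected, the Perron--Frobenius theorem provides $\lambda\in\mathbb R$ and positive numbers $p_s$ such that $\sum_sa_{st}p_s=\lambda p_t$ for all $t\in S$. Call a linear functional $\varphi$ on $V$ \dfn{balanced} if $\varphi(\alpha_s)/p_s$ has a constant value $\xi$ on $X$ and a constant value $\eta$ on $Y$. In that case, for $s\in X$ and $t\in Y$,
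\[\varphi(c_X\alpha_s)=-\xi p_s\qquad\text{and}\qquad\varphi(c_X\alpha_t)=\varphi\Big(\alpha_t+\sum_{r\in X}a_{rt}\alpha_r\Big)=(\eta+\lambda\xi)p_t.\]
Thus $\varphi\circ c_X$ is balanced. By symmetry so is $\varphi\circ c_Y$, and hence so is $\varphi\circ g$ for every $g\in G$. Now take $\xi=\eta=1$. By (F4), $s\in D_R(g)$ if and only if $\varphi(g\alpha_s)<0$. This proves \eqref{EqDescents}.

Distinct elements of $Z_k$ fix each other's simple roots. So by (F4), if no element of $Z_k$ is a right descent of $x_{k-1}$, then $\ell(x_k)=\ell(x_{k-1})+|Z_k|$ and $Z_k\subseteq D_R(x_k)$. By \eqref{EqDescents}, either $x_k=w_0$, or else $D_R(x_k)=Z_k$ and the same reasoning applies at the next step. Starting from $x_0=e$, the lengths therefore increase until we reach a reduced product $x_i=w_0$, and $D_R(x_k)=Z_k$ for $1\leq k<i$. Likewise, some $y_j$ is reduced and equals $w_0$.

The group $G$ is dihedral of order $2h$, so its Cayley graph with respect to $c_X$ and $c_Y$ is a cycle of length $2h$. The paths $x_0,\ldots,x_i$ and $y_0,\ldots,y_j$ are the two arcs of this cycle from $e$ to $w_0$. Hence $i+j=2h$. If $i>j$, then $x_{j+1}=c_Xy_j$ would be reduced and thus longer than $y_j=w_0$, which is impossible. By symmetry $j>i$ is also impossible, so $i=j=h$.
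\end{proof}

\section{Maximum Forward Orbit Sizes}\label{Sec:Orbits}

The following lemma says that $\Pop$ removes a final block of commuting letters from a Bruhat upper bound.

\begin{lemma}\label{LemBlock}
Let $Z\subseteq S$ be a finite set of pairwise commuting generators, and let $u\in W$ satisfy $\ell(uc_Z)=\ell(u)+|Z|$. If $w\leq uc_Z$, then $\Pop(w)\leq u$.
\end{lemma}

\begin{proof}
A reduced word for $u$ followed by the letters of $Z$ is a reduced word for $uc_Z$. By (F1), we can write $w=vc_K$ with $v\leq u$, $K\subseteq Z$, and $\ell(w)=\ell(v)+|K|$. Any letter of $K$ can be commuted to the end, so $K\subseteq D_R(w)$. Thus $v\in wW_{D_R(w)}$, and (F2) gives $\Pop(w)\leq_R v\leq u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBruhat}]
We have $w\leq w_0=x_h$. Suppose $t<h$ and $f^t(w)\leq x_{h-t}$. The product $x_{h-t}=x_{h-t-1}c_{Z_{h-t}}$ is reduced by Proposition~\ref{PropWords}, so Lemma~\ref{LemBlock} gives
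\[f^{t+1}(w)\leq_R\Pop(f^t(w))\leq x_{h-t-1}.\]
The first inequality of the theorem follows by induction. Exchanging $X$ and $Y$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCompulsive}]
There is nothing to prove if $h=\infty$, or if $|S|\leq 1$ (when $|W|=h$). Otherwise, Theorem~\ref{ThmBruhat} gives $f^{h-1}(w)\leq c_X$ and $f^{h-1}(w)\leq c_Y$. Every letter in a reduced word for $f^{h-1}(w)$ therefore lies in $X\cap Y=\emptyset$, so $f^{h-1}(w)=e$. As $f(e)=e$, we get $|O_f(w)|\leq h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPop}]
Since $\Pop$ is compulsive, only the lower bound remains. It is clear when $|S|\leq 1$, so assume $|S|\geq 2$.

Suppose $W$ is finite. For $1\leq k\leq h-1$, Proposition~\ref{PropWords} and (F2) give $\Pop(x_k)=x_kc_{Z_k}=x_{k-1}$. Hence $O_{\Pop}(x_{h-1})=\{x_{h-1},\ldots,x_1,x_0\}$, and these $h$ elements have distinct lengths.

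Suppose next that $W_J$ is infinite for some finite $J\subseteq S$. By (F2), $\Pop$ maps $W_J$ to itself, and an element $w\in W_J$ is determined by $\Pop(w)$ together with the set $D_R(w)\subseteq J$. So for each $t$, at most $2^{t|J|}$ elements of $W_J$ satisfy $\Pop^t(w)=e$. Every other $w\in W_J$ has $|O_{\Pop}(w)|>t$, since $\Pop$ shortens each nonidentity element. Thus the orbit sizes are unbounded.

In the remaining case, $S$ is infinite and $W_J$ is finite for all finite $J\subseteq S$. Lemma~\ref{LemDiagram}, applied to these subgroups, shows that all degrees in $\Gamma$ are at most $3$. Being infinite and connected, $\Gamma$ then contains a path $s_1,\ldots,s_n$ on $n$ distinct vertices for every $n$. By (F3), the element $s_1\cdots s_k$ has only one reduced word, so its only right descent is $s_k$ and $\Pop(s_1\cdots s_k)=s_1\cdots s_{k-1}$. Hence $|O_{\Pop}(s_1\cdots s_n)|=n+1$, and the orbit sizes are again unbounded.
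\end{proof}

\begin{remark}
For $W=S_5$, take $X=\{(1\,2),(3\,4)\}$ and $Y=\{(2\,3),(4\,5)\}$. The orbit of $x_4$ is
\[45231\mapsto 42513\mapsto 24153\mapsto 21435\mapsto 12345.\]
Theorem~\ref{ThmBruhat} says that four passes leave any permutation below both $x_1=21435$ and $y_1=13254$ in the Bruhat order, so they sort it.
\end{remark}

\section{Further Directions}\label{Sec:Further}

The argument is not confined to maps on $W$ itself. As an illustration, we recover the upper bound in \cite[Theorem~1.6]{DefantMac}, written here with right descents instead of left descents. Let $W$ be as in Section~\ref{Subsec:Words}. The MacNeille completion $\Mac(W)$ consists of the sets $F\subseteq W$ that equal the set of Bruhat upper bounds of their own set of lower bounds. Given such an $F$, let $K$ be the set of $s\in S$ for which $F$ is not closed under $w\mapsto\min\{w,ws\}$. Then $\MacPop(F)$ is the Bruhat order filter generated by the shortest elements of the cosets $wW_K$ with $w\in F$. It belongs to $\Mac(W)$ by \cite[Theorem~1.1]{DefantMac}.

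Let $u$ and $Z$ be as in Lemma~\ref{LemBlock}, and suppose $uc_Z\in F$. Removing the letters of $Z\setminus K$ one at a time shows that $uc_{Z\cap K}\in F$. The coset $uc_{Z\cap K}W_K$ contains $u$, so $u\in\MacPop(F)$. Since $w_0\in F$, induction shows that $\MacPop^{h-1}(F)$ contains both $c_X$ and $c_Y$. Its only lower bound is then $e$, so $\MacPop^{h-1}(F)=W$.

It would be interesting to know which other pop-stack operators can be controlled by a pair of descending chains in this way.

\begin{thebibliography}{99}

\bibitem{AlbertVatter}
M. Albert and V. Vatter, How many pop-stacks does it take to sort a permutation? \emph{Comput. J.} (2021); arXiv:2012.05275.

\bibitem{ABH}
A. Asinowski, C. Banderier, and B. Hackl, Flip-sort and combinatorial aspects of pop-stack sorting. \emph{Discrete Math. Theor. Comput. Sci.}, {\bf 22} (2021); arXiv:2003.04912.

\bibitem{BB}
A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}. Springer, 2005.

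\bibitem{Bourbaki}
N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 4--6}. Springer, 2002.

\bibitem{Castella}
A. Castella, Admissible submonoids of Artin--Tits monoids. arXiv:0804.0704.

\bibitem{Defant}
C. Defant, Pop-stack-sorting for Coxeter groups. \emph{Comb. Theory}, {\bf 2} (2022); arXiv:2104.02675.

\bibitem{DefantMac}
C. Defant, Weak order on the MacNeille completion of Bruhat order. arXiv:2605.08033.

\bibitem{Humphreys}
J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}. Cambridge University Press, 1990.

\bibitem{Knuth}
D. E. Knuth, \emph{The Art of Computer Programming, Volume 3: Sorting and Searching}, second edition. Addison-Wesley, 1998.

\bibitem{Muhlherr}
B. M\"uhlherr, Coxeter groups in Coxeter groups. In \emph{Finite Geometry and Combinatorics}, Cambridge University Press, 1993, 277--287.

\bibitem{Steinberg}
R. Steinberg, Finite reflection groups. \emph{Trans. Amer. Math. Soc.}, {\bf 91} (1959), 493--504.

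\bibitem{Ungar}
P. Ungar, $2N$ noncollinear points determine at least $2N$ directions. \emph{J. Combin. Theory Ser. A}, {\bf 33} (1982), 343--347.

\end{thebibliography}

\end{document}
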